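# A Short Proof of the Regularity Lemma for Low-degree Polynomial Threshold Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the regularity lemma of Diakonikolas, Servedio, Tan and Wan. The lemma says that every degree-$d$ polynomial threshold function (PTF) over $\{-1,1\}^n$ has a shallow decision tree in which most leaves are $\tau$-close to $\tau$-regular PTFs. Our tree always queries the currently most influential variable. Its analysis rests on a short induction, the Cauchy–Schwarz inequality and Bonami's fourth-moment bound. The proof also improves the depth from $\frac1\tau(d\log\frac1\tau)^{O(d)}$ to $2^{O(d)}\cdot\frac1\tau\log^2\frac1\tau$.

As an application, we recover the same authors' theorem on low-weight approximators for PTFs.

## 1 Introduction

A Boolean function $f:\{-1,1\}^n\to\{-1,1\}$ is a *degree-$d$ polynomial threshold function* (PTF) if $f=\mathrm{sign}(p)$ for a real polynomial $p$ of degree at most $d$. On the cube we may take $p$ to be multilinear, $p(x)=\sum_S\widehat p(S)\prod_{i\in S}x_i$. The *influence* of $x_i$ on $p$ and the *total influence* of $p$ are

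$$\mathrm{Inf}_i(p)=\sum_{S\ni i}\widehat p(S)^2,\qquad \mathrm{Inf}(p)=\sum_{i=1}^n\mathrm{Inf}_i(p).$$

The polynomial $p$ is *$\tau$-regular* if $\mathrm{Inf}_i(p)\le\tau\,\mathrm{Inf}(p)$ for every $i$, and in that case $\mathrm{sign}(p)$ is a *$\tau$-regular PTF*. In particular, constants are regular.

By the invariance principle [MOO05], a regular polynomial has nearly the same distribution on Boolean and on Gaussian inputs. The regularity lemma of Diakonikolas, Servedio, Tan and Wan [DSTW09] makes this available for arbitrary PTFs. It and its variants are used in work on pseudorandomness [DKN09, MZ09], average sensitivity [Kan12] and anti-concentration [MNV15].

### 1.1 Our results

**A short proof of the regularity lemma.** We prove the lemma with explicit constants and with its three parameters kept separate.

**Theorem 1.** *Let $f=\mathrm{sign}(p)$, where $p$ has degree at most $d$, and let $\tau,\epsilon,\delta\in(0,1)$. Then $f$ is computed by a decision tree of depth at most*

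$$D=\Big\lceil 4\cdot 9^d\ln\frac1\delta\Big\rceil\cdot\Big\lceil\frac1\tau\ln\frac{2d}{\epsilon}\Big\rceil$$

*in which each internal node queries a variable and each leaf $\rho$ holds the restricted degree-$d$ PTF $f_\rho=\mathrm{sign}(p_\rho)$. With probability at least $1-\delta$, a uniformly random input reaches a leaf at which either $p_\rho$ is $\tau$-regular or $f_\rho$ is $\epsilon$-close to a constant.*

Take $\epsilon=\delta=\tau$, where we may assume $\tau\le1/4$. Then with probability at least $1-\tau$ the leaf function is $\tau$-close to a $\tau$-regular degree-$d$ PTF, and

$$D\;\le\;2^{O(d)}\cdot\frac1\tau\log^2\frac1\tau\;\le\;\frac1\tau\Big(d\log\frac1\tau\Big)^{O(d)}.$$

This gives the main theorem of [DSTW09] (their Theorem 1), with a smaller depth.

**Application: low-weight approximators.** The *weight* of a multilinear polynomial with integer coefficients is the sum of their squares. For completeness, Section 3 derives the application given in [DSTW09], by their method.

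**Theorem 2** ([DSTW09]). *For every degree-$d$ PTF $f$ on $n$ variables and every $\eta\in(0,1/2]$, there is an integer polynomial $Q$ of degree $(d/\eta)^{O(d)}$ and weight $2^{(d/\eta)^{O(d)}}\cdot n^d$ whose sign is $\eta$-close to $f$.*

**Techniques.** We keep querying the most influential variable of the restricted polynomial. We stop when that polynomial is regular, or when its total influence is at most $\epsilon$ times its second moment. The analysis has three steps.

- Each query removes a $\tau$ fraction of the total influence on average. As long as we have not stopped, the second moment is at most $1/\epsilon$ times the total influence. So the inputs on which we have not stopped soon carry at most half of $\mathbf E[p^2]$ (Section 2.1).
- The other inputs carry at least half of $\mathbf E[p^2]$. By the fourth-moment bound, they have probability at least $9^{-d}/4$ (Section 2.2).
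- The same is true below every node, so the probability of not having stopped decays exponentially (Section 2.3).

Earlier proofs with comparable depth fix a whole block of variables at once. They must then show that none of the remaining influences has grown too much. In our tree, a variable whose influence has become large is simply queried. As a result we need no critical index, tail bound or union bound over variables.

**Related Work.** The proof in [DSTW09] splits into two cases according to the critical index of $p$, a notion from [Ser07, DRST09]. Harsha, Klivans and Meka [HKM09] and Meka and Zuckerman [MZ09] independently used the same case split, and obtained depth roughly quadratic in $1/\tau$. The shortest earlier proof of the full lemma that we know is Kane's [Kan12]. It avoids the critical index, but keeps the tail bounds for restricted influences and the dyadic bucketing of variables. Appendix B compares these results with ours.

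Several of our ingredients come from these papers. Identity (2) below, the geometric decay of influence before the critical index, and the repetition of a step that succeeds with probability $2^{-O(d)}$ are all in [DSTW09]. Kane measures a leaf against its second moment and uses the Paley–Zygmund inequality. Our Section 2.2 is a form of the Paley–Zygmund argument.

The greedy tree is also well known. Ben-Eliezer, Lovett and Yadin [BELY09] fix influential variables one at a time, and obtain a PTF regularity lemma with depth exponential in $d/\tau$. Total influence serves as a potential for greedy trees in [AA14, BLT19]. A similar potential argument gives the noisy-influence regularity lemma of O'Donnell, Servedio, Tan and Wan, written up by Jones [Jon16]. These potential arguments measure all leaves on one absolute scale, whereas a PTF leaf must be measured on its own scale, which can be arbitrarily small. Our contribution is to handle this by weighting each input $x$ by $p(x)^2$ (Lemma 2).

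### 1.2 Preliminaries

Throughout, $d\ge1$ and $\mathrm{sign}(0)=1$. Probabilities and expectations are over a uniform $x\in\{-1,1\}^n$. Two Boolean functions are *$\epsilon$-close* if they disagree with probability at most $\epsilon$. We identify a node of a decision tree with the partial assignment $\rho$ that leads to it. The restriction $p_\rho$ is viewed as a function on $\{-1,1\}^n$ that ignores the fixed variables. Restriction does not increase degree.

Since $\mathrm{Inf}(p)=\sum_S|S|\,\widehat p(S)^2$, a polynomial of degree at most $d$ satisfies

$$\mathbf{Var}[p]\le\mathrm{Inf}(p)\le d\,\mathbf{Var}[p]\le d\,\mathbf E[p^2].\tag{1}$$

Let $p_+$ and $p_-$ be the restrictions of $p$ to $x_i=1$ and $x_i=-1$. For $S\not\ni i$, the coefficients $\widehat{p_\pm}(S)=\widehat p(S)\pm\widehat p(S\cup\{i\})$ have average square $\widehat p(S)^2+\widehat p(S\cup\{i\})^2$. So the influence of each $x_j$ with $j\ne i$ is preserved on average, while that of $x_i$ becomes zero. Hence

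$$\tfrac12\big(\mathrm{Inf}(p_+)+\mathrm{Inf}(p_-)\big)=\mathrm{Inf}(p)-\mathrm{Inf}_i(p).\tag{2}$$

Finally, Bonami's inequality [Bon70] states that every $p$ of degree at most $d$ satisfies

$$\mathbf E[p^4]\le9^d\,\mathbf E[p^2]^2.\tag{3}$$

Its standard short proof is in Appendix A.1.

## 2 Main Result: the greedy tree makes a low-degree PTF regular

Fix $\tau,\epsilon\in(0,1)$.

**Definition 1.** *A polynomial $p$ is* flat *if $\mathrm{Inf}(p)\le\epsilon\,\mathbf E[p^2]$. It is* finished *if it is flat or $\tau$-regular.*

A finished polynomial is an acceptable leaf for Theorem 1, by the following observation.

**Lemma 1.** *If $p$ is flat, then $\mathrm{sign}(p)$ is $\epsilon$-close to a constant.*

*Proof.* We may assume $p\ne0$. Let $s=\mathrm{sign}(\mathbf E[p])$. By flatness, (1) and Cauchy–Schwarz,

$$(1-\epsilon)\,\mathbf E[p^2]\le\mathbf E[p^2]-\mathbf{Var}[p]=\mathbf E[sp]^2\le\mathbf E[sp\cdot\mathbf 1_{sp>0}]^2\le\mathbf E[p^2]\cdot\mathbf{Pr}[sp>0].$$

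So $\mathrm{sign}(p)=s$ with probability at least $1-\epsilon$. $\square$

**Definition 2.** *The* greedy tree *$\mathcal T_t(p)$ is a single leaf if $t=0$ or $p$ is finished. Otherwise its root queries the most influential variable of $p$ (the first one, in case of a tie), and its subtrees are $\mathcal T_{t-1}(p_+)$ and $\mathcal T_{t-1}(p_-)$. We write $U_t(p)$ for the set of inputs that reach a leaf $\rho$ of $\mathcal T_t(p)$ with $p_\rho$ unfinished.*

The tree $\mathcal T_t(p)$ has depth at most $t$. It queries only variables on which $p$ depends, so no path queries a variable twice. Our goal is to show that $\mathbf{Pr}[U_D(p)]\le\delta$.

### 2.1 The unfinished inputs carry little of the second moment

**Lemma 2.** *For every $p$ and every $t\ge0$,*

$$\mathbf E\big[p^2\,\mathbf 1_{U_t(p)}\big]\le\frac{(1-\tau)^t}{\epsilon}\,\mathrm{Inf}(p).$$

*Proof.* We use induction on $t$. If $p$ is finished then $U_t(p)$ is empty, so assume that $p$ is unfinished. For $t=0$ the inequality holds because $p$ is not flat.

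For $t\ge1$, the root variable $x_i$ has $\mathrm{Inf}_i(p)>\tau\,\mathrm{Inf}(p)$ because $p$ is not regular. Conditioning on $x_i$, and then using the inductive hypothesis and (2), we get

$$\begin{aligned}\mathbf E\big[p^2\,\mathbf 1_{U_t(p)}\big]&=\tfrac12\,\mathbf E\big[p_+^2\,\mathbf 1_{U_{t-1}(p_+)}\big]+\tfrac12\,\mathbf E\big[p_-^2\,\mathbf 1_{U_{t-1}(p_-)}\big]\\&\le\frac{(1-\tau)^{t-1}}{\epsilon}\big(\mathrm{Inf}(p)-\mathrm{Inf}_i(p)\big)\;\le\;\frac{(1-\tau)^t}{\epsilon}\,\mathrm{Inf}(p).\qquad\square\end{aligned}$$

### 2.2 The finished inputs have noticeable probability

Let $L=\lceil\frac1\tau\ln\frac{2d}\epsilon\rceil$, so that $(1-\tau)^L\le\epsilon/(2d)$.

**Lemma 3.** *If $p$ has degree at most $d$, then $\mathbf{Pr}[U_L(p)]\le1-9^{-d}/4$.*

*Proof.* The zero polynomial is finished, so assume $p\neq0$. By Lemma 2 and (1),

$$\mathbf E[p^2\,\mathbf 1_{U_L(p)}]\le\frac{\mathrm{Inf}(p)}{2d}\le\tfrac12\,\mathbf E[p^2].$$

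Let $F$ be the complement of $U_L(p)$. By Cauchy–Schwarz and (3),

$$\tfrac14\,\mathbf E[p^2]^2\le\mathbf E[p^2\,\mathbf 1_F]^2\le\mathbf E[p^4]\cdot\mathbf{Pr}[F]\le9^d\,\mathbf E[p^2]^2\cdot\mathbf{Pr}[F].\qquad\square$$

### 2.3 Combining the steps: Proof of Theorem 1

By definition, $\mathcal T_{t+L}(p)$ arises from $\mathcal T_t(p)$ by replacing each unfinished leaf $\rho$ with $\mathcal T_L(p_\rho)$. Applying Lemma 3 to each such $p_\rho$ gives

$$\mathbf{Pr}[U_{t+L}(p)]\le(1-9^{-d}/4)\cdot\mathbf{Pr}[U_t(p)].$$

We have $D=kL$ with $k=\lceil4\cdot9^d\ln\frac1\delta\rceil$, so $\mathbf{Pr}[U_D(p)]\le(1-9^{-d}/4)^k\le\delta$.

Label each leaf $\rho$ of $\mathcal T_D(p)$ with $f_\rho=\mathrm{sign}(p_\rho)$. This tree computes $f$. At each finished leaf, either $p_\rho$ is $\tau$-regular or, by Lemma 1, $f_\rho$ is $\epsilon$-close to a constant. This proves Theorem 1. $\square$

## 3 Low-weight approximators from the greedy tree

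We now prove Theorem 2. As in [DSTW09], we round the coefficients at the regular leaves and then join the leaves into one polynomial. This section needs one more standard fact, which follows from [MOO05] and [CW01] (see Appendix A.2). There is an absolute constant $K\ge1$ such that if $q$ has degree at most $d$, variance $1$ and all influences at most $\theta\le1$, then

$$\mathbf{Pr}[|q|\le\theta]\le Kd\,\theta^{1/(8d)}.\tag{4}$$

*Proof of Theorem 2.* Let $\theta=(\eta/(4Kd))^{8d}$. Take the tree $\mathcal T_D(p)$ with $\tau=\theta/d$ and $\epsilon=\delta=\eta/2$, so that $D=(d/\eta)^{O(d)}$. To each leaf $\rho$ we assign an integer polynomial $r_\rho$ in the unfixed variables. At an unfinished leaf, take $r_\rho=1$. At a flat leaf, take the constant $\pm1$ given by Lemma 1.

At any other leaf, $p_\rho$ is regular and not flat, so it has a positive multiple $q$ of variance $1$. By (1), all influences of $q$ are at most $\theta$, and $\mathbf E[q^2]\le2d/\eta$. Round each coefficient of $q$ toward zero to a multiple of $\gamma=\theta^2(n+1)^{-d/2}$, and call the result $\gamma r_\rho$. There are at most $(n+1)^d$ coefficients, so

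$$\mathbf E[(q-\gamma r_\rho)^2]\le\theta^4,\qquad\mathbf E[r_\rho^2]\le W:=\frac{2d}{\eta\gamma^2}\le(d/\eta)^{O(d)}\,n^d.$$

The signs of $q$ and $r_\rho$ can differ only if $|q|\le\theta$ or $|q-\gamma r_\rho|\ge\theta$. By (4) and Markov's inequality, this has probability at most $\eta/4+\theta^2\le\eta/2$.

Now set $Q=\sum_\rho2^D\,\mathbf 1_\rho\,r_\rho$, where $\mathbf 1_\rho$ indicates that the input reaches $\rho$. Each $2^D\mathbf 1_\rho$ is an integer polynomial of degree at most $D$, so $Q$ is an integer polynomial of degree at most $D+d$. Its sign differs from $f$ with probability at most $\delta+\eta/2=\eta$. By Parseval's identity, its weight is

$$\mathbf E[Q^2]=4^D\sum_\rho\mathbf E[\mathbf 1_\rho]\,\mathbf E[r_\rho^2]\le4^DW\le2^{(d/\eta)^{O(d)}}\cdot n^d.\qquad\square$$

## A Background Results

### A.1 Bonami's inequality, used in Section 2

We recall the usual proof of (3) by induction on $n$ (see [O'D14, Section 9.1]). The inequality is trivial for constants, which covers $n=0$ and degree $0$. Otherwise write $p=g+x_nh$, where $g$ and $h$ do not involve $x_n$ and have degree at most $d$ and $d-1$ respectively. Put $a=\mathbf E[g^2]$ and $b=\mathbf E[h^2]$, so that $\mathbf E[p^2]=a+b$. By Cauchy–Schwarz and the inductive hypothesis,

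$$\mathbf E[p^4]=\mathbf E[g^4]+6\,\mathbf E[g^2h^2]+\mathbf E[h^4]\le9^da^2+6\cdot3^da\cdot3^{d-1}b+9^{d-1}b^2\le9^d(a+b)^2.\qquad\square$$

### A.2 Anti-concentration, used only in Section 3

Let $q$ be multilinear of degree at most $d$ with $\mathbf{Var}[q]=1$, and let $G$ be a standard Gaussian vector in $\mathbb R^n$.

- The invariance principle [MOO05] says that if all influences of $q$ are at most $\theta$, then $\sup_{u\in\mathbb R}|\mathbf{Pr}[q(x)\le u]-\mathbf{Pr}[q(G)\le u]|=O(d\,\theta^{1/(8d)})$.
- The Carbery–Wright inequality [CW01] says that $\mathbf{Pr}\big[|q(G)|\le\theta\,\mathbf E[q(G)^2]^{1/2}\big]=O(d\,\theta^{1/d})$ for all $\theta>0$.

Since $\mathbf E[q(G)^2]=\mathbf E[q^2]\ge1$, these two bounds give (4).

## B Comparison with [DSTW09], [Kan12] and [MZ09]

**The original lemma.** In [DSTW09], the case of a large critical index is handled by anti-concentration for the part of $p$ on the leading variables, together with two tail bounds for the rest. The case of a small critical index is handled by anti-concentration for the restricted total influence, a tail bound for each restricted influence, and a union bound over dyadic buckets of variables. Lemmas 1–3 replace both cases.

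**Kane's version.** In [Kan12, Section 2.4], regularity means $\mathrm{Inf}_i(p)\le\tau\,\mathbf{Var}[p]$ for all $i$. For parameters below $1/4$, the depth obtained there is

$$\tfrac1\tau\big(d\log\tfrac1\tau\log\tfrac1\epsilon\big)^{O(d)}\log\tfrac1\delta.$$

By (1), Theorem 1 with $\tau/d$ in place of $\tau$ gives the same conclusion at depth $2^{O(d)}\cdot\frac1\tau\log\frac1\epsilon\log\frac1\delta$.

**The $\ell_2$ version.** Meka and Zuckerman use the stronger condition $\sum_i\mathrm{Inf}_i(p)^2\le\epsilon^2\,\mathrm{Inf}(p)^2$, and reach it at depth $2^{O(d)}\epsilon^{-2}\log^2\frac1\epsilon$. As explained in [DSTW09, Appendix C], their result and the original lemma are quantitatively incomparable. Theorem 1 implies both. Indeed, a $\tau$-regular polynomial has $\sum_i\mathrm{Inf}_i(p)^2\le\tau\,\mathrm{Inf}(p)^2$, so taking $\tau=\epsilon^2$ and $\delta=\epsilon$ gives their condition at their depth.

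**Adaptivity.** These three earlier constructions make their queries in $2^{O(d)}\log\frac1\delta$ non-adaptive batches, whereas the greedy tree adapts after every query. The statement of the regularity lemma does not require batching.
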